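\documentclass{sig-alt-full}
\usepackage{amssymb}
\usepackage{cite}
\begin{document}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Bounded Dilation Delaunay Graphs\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Delaunay graph of a point set, with respect to a convex body $K$,
joins two points when they lie on the boundary of an empty homothet of
$K$.  Chew showed in the 1980s that in the plane this graph has bounded
dilation when $K$ is a square or a triangle.  We extend both theorems
to three dimensions.  For every simple polytope
$K \subset \mathbb{R}^3$, including the cube of the $L_\infty$ metric
and the tetrahedron, the dilation is bounded by a constant that depends
only on $K$.  The short path between two points can be found inside any
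homothet that contains them.  For the regular tetrahedron the constant
is at most $10\sqrt{2}$.
\end{abstract}

\keywords{Delaunay graphs, convex distance functions, dilation, stretch
factor, local spanners}

\section{Introduction}

A \emph{homothet} of a convex body $K$ is a set $u+rK$; the number
$r>0$ is its \emph{size}.  Given a finite point set $S$, a homothet is
\emph{empty} if its interior avoids $S$, and the \emph{Delaunay graph}
$DG(S)$ joins two points whenever both lie on the boundary of one empty
homothet.  Edges are weighted by their Euclidean lengths.  The
\emph{dilation} \cite{Epp00} of the graph is the largest ratio of the
shortest path length between two points $p$ and $q$ to their distance
$|pq|$.  In the plane, the dilation of $DG(S)$ is bounded independently
of $S$, and this fact underlies most constructions of planar spanners.
We ask whether it remains true in $\mathbb{R}^3$.

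We show that it does whenever $K$ is a \emph{simple} polytope, that is,
one in which every vertex lies on exactly three facets.  This class
contains the cube, the tetrahedron, all prisms, and every polytope whose
facet planes are in general position.  We prove a stronger property.
Call $DG(S)$ a \emph{local $t$-spanner} (compare \cite{AB21}) if, for
every homothet $H$ and all $p,q \in S \cap H$, it has a path from $p$ to
$q$ of length at most $t\,|pq|$ with all its vertices in $H$.  We prove
that $DG(S)$ is a local $10\sqrt{2}$-spanner when $K$ is a regular
tetrahedron (Theorem~\ref{thm:tetra}), and a local $t(K)$-spanner for
every simple polytope $K \subset \mathbb{R}^3$
(Theorem~\ref{thm:main}).  It follows that these graphs, which can have
quadratically many edges, contain subgraphs of bounded dilation with
$O(|S|)$ edges and weight proportional to that of a minimum spanning
tree.

The planar proofs move an empty homothet from $p$ to $q$, and use
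planarity to follow the points that it touches on one side.  In space
the touched points have no such order.  When a homothet rolls over the
points on one of its edges, the point of contact may jump back and forth
along that edge arbitrarily often.  Our main tool replaces such a
stretch of the walk.  Seen along the edge, the contact points form a
staircase.  We sweep a plane across the staircase, deleting points as it
passes them, and move an end of the path only when the plane reaches it.
The ends therefore move monotonically along the edge.  Eventually there
is too little room left for a homothet.  At that moment the staircase
has a step comparable in length to the remaining room; we cross this
step with at most two edges, and its length pays for restarting on both
sides of it.  From this we deduce that two nearby points are joined by a
short path if each is the same vertex of a large empty homothet.  A
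packing argument then gives the theorem.

The result has limits.  The constant for a general simple polytope is
large, and we have not computed it.  The proof does not cover curved
bodies, polytopes that are not simple (such as the octahedron of the
$L_1$ metric), or dimensions above three.

Chew \cite{Chew86,Chew89} proved the first bounds of this kind:
$\sqrt{10}$ for the square and $2$ for the equilateral triangle.
Bonichon et al.\ \cite{BGHP15} determined the worst case for the square
to be $\sqrt{4+2\sqrt{2}}$, and van Renssen et al.\ \cite{RSSW25} did
the same for rectangles.  Dobkin et al.\ \cite{DFS90} treated the disk
and raised the question of three dimensions.  Their bound was improved
by Keil and Gutwin \cite{KG92}, by Xia \cite{Xia13}, and recently to
$1.5949$ by Mo et al.\ \cite{MCD26}.  The closest result to ours is that
of Bose et al.\ \cite{BCCS10}, who bounded the dilation for every convex
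body in the plane.  In $\mathbb{R}^3$, Bose et al.\ \cite{Sphere16}
bounded the dilation of convex polyhedra inscribed in a sphere by
reducing to a planar problem.  Eppstein and Wortman \cite{EW05} showed
how to evaluate and minimize the dilation of a star in any fixed
dimension.  For polyhedral distance functions beyond the plane, earlier
work concerns the size \cite{BSTY98} and the combinatorial structure
\cite{GI20} of the diagrams; we know of no previous constant bound on
their dilation.  Two ingredients of our proof are borrowed.  The walk
through the Voronoi cells that meet a segment is the direct path of
\cite{DFS90}.  Steps that decrease all coordinates but one are familiar
from Schnyder's drawings \cite{Sch90} and from their connection with
Chew's triangle graph \cite{BGHI10}.

\section{Homothets and general \\ position}

\label{homothets}

From now on $K$ is a convex polytope in $\mathbb{R}^3$ with nonempty
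interior.  All constants, including those hidden by $O(\cdot)$, depend
only on $K$.  For each facet we fix a linear function whose maximum over
$K$ is attained exactly on that facet, and call it a \emph{facet
coordinate}.  A homothet is cut out by one upper bound on each facet
coordinate.  For a vertex $v$ of $K$, we write
\[ H_v(p,r) = p + r(K-v) \]
for the homothet of size $r$ whose copy of $v$ is at $p$.  Because $K-v$
is convex and contains the origin, $H_v(p,r)$ grows with $r$, and
$r(K-v)+r'(K-v)=(r+r')(K-v)$.

\begin{lemma}
\label{lem:vertex}
Let $p$ lie in a homothet $H$ of size $r$.  Then $K$ has a vertex $v$,
with copy $h$ in $H$, such that $p \in H_v(h,3r/4)$ and
$H_v(p,r/4) \subseteq H$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem $p$ is a convex combination of at most four
vertices of $H$.  One of them, $h$, has weight at least $1/4$, which
gives the first claim.  Adding $(r/4)(K-v)$ gives the second.
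\end{proof}

\begin{lemma}
\label{lem:room}
There is a constant $\eta>0$ with the following property.  Suppose that
a homothet $H$ contains $H_v(p,r)$, that $|pq| \leq \eta r$, and that
$q$ satisfies the bounds of $H$ for the facets through $v$.  Then
$q \in H$.
\end{lemma}

\begin{proof}
Let $\ell$ be the coordinate of a facet not containing $v$.  The bound
of $H$ on $\ell$ is at least $\ell(p)+r(\max_K \ell-\ell(v))$, and
$\max_K \ell-\ell(v)$ is a positive constant.
\end{proof}

\begin{lemma}
\label{lem:shrink}
If distinct points $p$ and $q$ lie in a homothet $H$, then they lie in a
homothet $H' \subseteq H$ of size $O(|pq|)$.
\end{lemma}

\begin{proof}
Let $H$ have size $r$, take $v$ and $h$ from Lemma~\ref{lem:vertex}, and
let $H'=H_v(h,7r/8)$.  Then $H_v(p,r/8) \subseteq H' \subseteq H$, and
$H'$ has the same bounds as $H$ for the facets through $v$.  If
$|pq| \leq \eta r/8$, Lemma~\ref{lem:room} shows that $q \in H'$.  We
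repeat this until the size is less than $8|pq|/\eta$.
\end{proof}

We say that $S$ is in \emph{general position} if no two of its points
agree in any facet coordinate.

\begin{lemma}
\label{lem:generic}
If $DG(S)$ is a local $t$-spanner for every $S$ in general position,
then it is a local $t$-spanner for every finite $S$.
\end{lemma}

\begin{proof}
Let $p,q \in S \cap H$.  Enlarge $H$ slightly, so that $S \cap H$ is
unchanged and lies in its interior.  Choose sets $S_m$ in general
position that converge to $S$, and a short simple path within $H$ for
each.  After passing to a subsequence, all these paths use corresponding
points in the same order, and these correspond to points of $S \cap H$.
By Lemma~\ref{lem:shrink}, each edge is witnessed by empty homothets of
bounded size.  A subsequence of these converges to a homothet that is
empty for $S$ and has both ends of the edge on its boundary.  So the
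limiting path lies in $DG(S)$, and its length is at most $t\,|pq|$.
\end{proof}

The same argument shows that our bounds persist if ties in $DG(S)$ are
broken by an infinitesimal perturbation.  We assume general position in
all the proofs that follow.

\section{The tetrahedral problem}

\label{tetrahedral}

We begin with the regular tetrahedron.  It admits a short proof with an
explicit constant, and it introduces the way in which we will move the
two ends of a path.

Identify $\mathbb{R}^3$ with the hyperplane $x_1+x_2+x_3+x_4=0$ in
$\mathbb{R}^4$.  The homothets are then the sets $\{x \mid x \leq z\}$
with $\sum z_i>0$, where vectors are compared coordinatewise.  Write
$p \vee q$ for the coordinatewise maximum.  Two points $p$ and $q$ are
adjacent if no point of $S$ is smaller than $p \vee q$ in all four
coordinates.  We measure length by
\[ \|u\| = \sum_i \max(u_i,0) = \frac12 \sum_i |u_i| \enspace . \]
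On the hyperplane, $\|u\| \leq |u| \leq \sqrt{2}\,\|u\|$ and
$\|u\| \leq |u_1|+|u_2|+|u_3|$.

Fix $p,q \in S$, scale so that $\|p-q\|=1$, and let
$T=\{x \mid x \leq p \vee q\}$.  Every homothet that contains $p$ and
$q$ contains $T$.  For $x \in T$ the four differences
$(p \vee q)_i-x_i$ are nonnegative and sum to $1$.  Hence each
coordinate, and also $x_1+x_2$, varies by at most $1$ on $T$.  If
$s,s' \in T$, every point below $s \vee s'$ is in $T$, so we may discard
the points outside $T$.  A point \emph{dominates} another if it is
smaller in both $x_1$ and $x_2$.

\begin{lemma}
\label{lem:tetra-descend}
Every point of $S \cap T$ is joined to an undominated point by a path of
length at most $3$.
\end{lemma}

\begin{proof}
While some point is smaller than the current point $s$ in $x_1$, $x_2$
and $x_3$, move to the one, $s'$, with least $x_4$.  Nothing is strictly
below $s \vee s'=(s_1,s_2,s_3,s'_4)$, so $ss'$ is an edge.  Its length is
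$s'_4-s_4$, so these moves have total length at most $1$.

Then, while some point dominates $s$, move to the one, $s'$, with least
$x_3$.  We have $s'_3>s_3$, because no point is smaller than $s$ in the
first three coordinates, and the choice of $s'$ gives it the same
property.  That choice also shows that $ss'$ is an edge.  During these
moves $x_1$ and $x_2$ decrease and $x_3$ increases, so their total length
is at most $2$.
\end{proof}

\begin{lemma}
\label{lem:tetra-meet}
Any two undominated points are joined by a path of length at most $4$.
\end{lemma}

\begin{proof}
We move two points $a$ and $b$ until they meet, keeping the invariant
that neither is dominated by a point with $x_3 \leq \max(a_3,b_3)$.
Suppose $a \neq b$, and name them so that $b_3>a_3$.  Neither dominates
the other, so by symmetry we may assume $a_1<b_1$ and $b_2<a_2$.

Among the points with $x_1<b_1$ and $x_3<b_3$, which include $a$, let
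$c$ have the least $x_2$.  The invariant gives $b_2<c_2 \leq a_2$ and
$a_1 \leq c_1<b_1$.  By the choice of $c$, no point is strictly below
$b \vee c$, and no point with $x_3<b_3$ dominates $c$.  So $bc$ is an
edge, and replacing $b$ by $c$ preserves the invariant.

Each move shrinks the rectangle spanned by $a$ and $b$ in the
coordinates $x_1,x_2$.  So the moves change each of these coordinates by
at most $1$ in total.  Each of the two ends decreases $x_3$ by at most
$1$.
\end{proof}

\begin{theorem}
\label{thm:tetra}
If $K$ is a regular tetrahedron, then $DG(S)$ is a local
$10\sqrt{2}$-spanner for every finite $S \subset \mathbb{R}^3$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:tetra-descend} and~\ref{lem:tetra-meet} join $p$ to $q$
within $T$ by a path of length at most $3+4+3$ in the norm $\|\cdot\|$.
Its Euclidean length is at most $10\sqrt{2}\,|pq|$.
\end{proof}

This proof relies on the fact that an intersection of homothets of a
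tetrahedron is again a homothet, which confines every step to $T$.  For
other polytopes, a path that decreases a coordinate may run out of room.
The next section deals with this.

\section{The corridor problem}

\label{corridor}

For the rest of the paper $K$ is simple.  The problem of this section is
to join two points when all the points that can interfere lie near one
edge of a homothet.

Fix an edge $e$ of $K$ and an endpoint $v$ of $e$.  Exactly four facets
meet $e$.  Let $y$ and $z$ be the coordinates of the two facets that
contain $e$, let $x$ belong to the third facet at $v$, and let $w$ belong
to the third facet at the other endpoint.  We use $(x,y,z)$ as
coordinates for $\mathbb{R}^3$ and measure length by their $\ell_1$ norm,
which is within a constant factor of Euclidean length.  Moving along $e$
toward $v$ increases $x$ and decreases $w$.  So, after rescaling $w$,
\[ w = -x+\alpha y+\beta z \enspace . \]
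Let $\gamma$ be a constant that bounds $|\alpha|$ and $|\beta|$ for all
choices of $e$ and $v$.

Consider the polyhedron
\[ P = \{y \leq y_0,\ z \leq z_0,\ x \leq \theta,\ w \leq \omega\}
\enspace , \]
and let $W=\theta+\omega-\alpha y_0-\beta z_0$.  If $W>0$, the line
$y=y_0$, $z=z_0$ meets $P$ in a segment of length $W$.  Let
$H(y_0,z_0,\theta,\omega)$ be the homothet whose copy of $e$ is this
segment.  The \emph{depth} of a point of $P$ is $(y_0-y)+(z_0-z)$.

\begin{lemma}
\label{lem:four}
The homothet $H=H(y_0,z_0,\theta,\omega)$ is contained in $P$ and has
diameter $O(W)$.  There is a constant $\kappa>0$ such that every point of
$P$ of depth at most $\kappa W$ lies in $H$, and lies in the interior of
$H$ if it lies in the interior of $P$.
\end{lemma}

\begin{proof}
By translating and scaling we may assume $H=K$.  The four inequalities
of $P$ are then facet inequalities of $K$.  All the other facet
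inequalities hold strictly on $e$, and hence on a neighborhood of $e$.  A
point of $P$ of depth $d$ is within distance $O(d)$ of $e$.
\end{proof}

\subsection{Corridors}

The value $\omega$ is fixed throughout this section.  Define
\[ W_\theta(y,z)=\theta+\omega-\alpha y-\beta z
\quad \mbox{and} \quad h(s)=\omega-w(s) \enspace . \]
We call $h(s)$ the \emph{height} of $s$.  If $x(s) \leq \theta$ and
$w(s) \leq \omega$, then
\begin{equation}
\label{eq:height}
0 \leq h(s) \leq W_\theta(y(s),z(s)) \enspace .
\end{equation}
For points with $y(b) \geq y(a)$ and $z(b) \leq z(a)$, let
\[ R(b,a)=[y(a),y(b)] \times [z(b),z(a)] \enspace , \]
and let $g(b,a)$ be the sum of the two side lengths of this rectangle.
Since $h=\omega+x-\alpha y-\beta z$, the distance between such points
satisfies
\begin{equation}
\label{eq:length}
\|b-a\|_1 \leq |h(b)-h(a)|+(1+\gamma)\,g(b,a) \enspace .
\end{equation}
If also $x(b) \geq x(a)$, then
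\begin{equation}
\label{eq:down}
\|b-a\|_1 \leq h(b)-h(a)+(1+\gamma)\,g(b,a) \enspace ,
\end{equation}
and the symmetric bound holds if $x(a) \geq x(b)$.

\begin{definition}
A \emph{corridor} from $b$ to $a$ is a pair $(U,\theta)$, with
$\{a,b\} \subseteq U \subseteq S$, that has two properties.
\begin{enumerate}
\item Every $s \in U$ has $(y(s),z(s)) \in R(b,a)$, $x(s) \leq \theta$,
and $w(s) \leq \omega$.
\item If $(y_0,z_0) \in R(b,a)$ and $\theta' \leq \theta$, and the
homothet $H(y_0,z_0,\theta',\omega)$ is defined, then every point of $S$
in its interior belongs to $U$.
\end{enumerate}
\end{definition}

In this section one point \emph{dominates} another if it is smaller in
both $y$ and $z$.  The \emph{corners} of a corridor are the points of $U$
that no point of $U$ dominates.  We list them as
$b=c_0,c_1,\ldots,c_k=a$, so that $y$ decreases and $z$ increases along
the list.  Every other point of $U$ is dominated by a corner.

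A rectangle $R(c,c')$ is \emph{narrow} if $g(c,c') \leq \kappa W_\theta$
at all of its points.  A rectangle contained in a narrow rectangle is
narrow.  A corridor is \emph{narrow} if every $R(c_{i-1},c_i)$ is narrow.
The whole rectangle $R(b,a)$ need not be.

\begin{lemma}
\label{lem:adjacent}
Consecutive corners of a narrow corridor are adjacent in $DG(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, both $c_{i-1}$ and $c_i$ lie on the boundary of
$H(y(c_{i-1}),z(c_i),\theta,\omega)$.  Suppose that $s \in S$ lies in its
interior.  Then $s \in U$, so some corner $c_j$ equals or dominates $s$.
Now $y(c_j)<y(c_{i-1})$ gives $j \geq i$, while $z(c_j)<z(c_i)$ gives
$j<i$.  This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:subcorridor}
Let $(U,\theta)$ be a narrow corridor, let $i \leq j$, and let
\[ U_{ij}=\{s \in U \mid y(s) \leq y(c_i),\ z(s) \leq z(c_j)\}
\enspace . \]
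Then $(U_{ij},\theta)$ is a narrow corridor from $c_i$ to $c_j$.
\end{lemma}

\begin{proof}
A point of $U_{ij}$ that projects outside $R(c_i,c_j)$ would dominate
$c_i$ or $c_j$.  This gives the first property of a corridor.  A point of
$S$ interior to one of the homothets in the second property belongs to
$U$ and has $y<y(c_i)$ and $z<z(c_j)$, so it belongs to $U_{ij}$.
Finally, a point of $U$ that dominates a point of $U_{ij}$ is itself in
$U_{ij}$, so the corners of $U_{ij}$ are $c_i,\ldots,c_j$.
\end{proof}

\subsection{The sweep}

The path through all the corners may be very long, because their heights
can oscillate.  We now find a path in which the oscillation is paid for
by progress in $y$ and $z$.  Let $\lambda=\gamma+1/\kappa$ and
$A=4\lambda+\gamma+1$.

\begin{lemma}
\label{lem:sweep}
If $(U,\theta)$ is a narrow corridor from $b$ to $a$, then $DG(S)$ has a
path from $b$ to $a$, with vertices in $U$, of length at most
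\[ A\,g(b,a)+h(b)+h(a) \enspace . \]
\end{lemma}

\begin{proof}
We use induction on $|U|$.  If $a=b$ there is nothing to prove, so assume
$k \geq 1$.

We first describe how to \emph{split} the corridor.  Suppose that
$i<j \leq i+2$, and that $g=g(c_i,c_j)$ satisfies
$g \geq \kappa W_\theta$ at some point of $R(c_i,c_j)$.  Then
$W_\theta \leq g/\kappa+\gamma g=\lambda g$ on that whole rectangle.  By
(\ref{eq:height}), the corners $c_i,\ldots,c_j$ have heights between $0$
and $\lambda g$.  By Lemma~\ref{lem:adjacent} and (\ref{eq:length}), they
form a path of length at most $(2\lambda+1+\gamma)g$.  The corridors
$U_{0i}$ and $U_{jk}$ each have fewer points than $U$.  Applying the
induction hypothesis to both, we obtain a path from $b$ to $a$ of length
at most
\[ A\,(g(b,a)-g)+h(b)+h(a)+2\lambda g+(2\lambda+1+\gamma)g \enspace . \]
By the choice of $A$, this is the required bound.

Now decrease $\theta$ as far as possible while $(U,\theta)$ remains a
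narrow corridor.  This does not change the bound to be proved, and it
preserves the second property of a corridor.  So we are stopped in one of
two ways.  Either $g(c_{i-1},c_i)=\kappa W_\theta$ at some point of some
$R(c_{i-1},c_i)$, and we split; or $\theta=x(u)$ for some $u \in U$.  In
the latter case $u$ is interior to none of the homothets in the second
property, so that property also holds for $U \setminus \{u\}$.  There are
three cases.

Suppose that $u$ is not a corner.  Deleting $u$ leaves a narrow corridor
with the same corners, and we apply the induction hypothesis.

Suppose that $u=c_i$ with $0<i<k$.  If $R(c_{i-1},c_{i+1})$ is not
narrow, we split there.  Otherwise we delete $u$.  A point that becomes a
corner was dominated by $c_i$ but by neither $c_{i-1}$ nor $c_{i+1}$, so
it projects into $R(c_{i-1},c_{i+1})$.  Every new rectangle between
consecutive corners is therefore narrow, and we again apply the induction
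hypothesis.

Finally suppose that $u=b$; the case $u=a$ is symmetric.  Then
$x(b) \geq x(c_1)$.  By (\ref{eq:down}), the edge $bc_1$ has length at
most $h(b)-h(c_1)+A\,g(b,c_1)$.  The induction hypothesis for $U_{1k}$
continues this edge to $a$ with length at most
$A\,g(c_1,a)+h(c_1)+h(a)$.  The sum is the required bound.
\end{proof}

\section{The vertex problem}

\label{vertex}

Our next problem is to join two nearby points, each of which is the same
vertex of a large empty homothet.  We will walk from one of them until it
reaches the other or forms a corridor with it.

Enlarging $K$ does not change the family of its homothets.  So we may
assume that for each vertex $v$, with facet coordinates $x,y,z$, the set
$K-v$ contains the cube $-1 \leq x,y,z \leq 0$.  This is possible because
$K$ is simple.  In these coordinates we say that one point is
\emph{below} another if it is strictly smaller in all three.

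\begin{lemma}
\label{lem:exposed}
There are constants $\varepsilon>0$ and $C$ with the following property.
Let $v$ be a vertex of $K$, and let $p,q \in S$.  Suppose that
$H_v(p,r)$ and $H_v(q,r)$ are empty, and that $|pq| \leq \varepsilon r$.
Then $DG(S)$ has a path from $p$ to $q$ of length at most $C|pq|$, on
which each facet coordinate $\ell$ at $v$ is at most
$\max(\ell(p),\ell(q))$.
\end{lemma}

\begin{proof}
Let $\delta=\|p-q\|_\infty$ in the coordinates at $v$, and let
$M=4+2\gamma+2/\kappa$.  Let $B$ be the set of points within
$\ell_\infty$ distance $r/2$ of $p$.  Every homothet that we use below
lies within distance $O(\delta)$ of $p$.  We choose $\varepsilon$ so
small that $M\delta \leq r$ and all these homothets lie in $B$.

A point of $B$ that is below $p$ or $q$ is interior to $H_v(p,r)$ or
$H_v(q,r)$, so no point of $S \cap B$ is below either.  In particular,
neither of $p$ and $q$ is below the other.  One of them, $b$, is
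therefore larger in two coordinates, which we name $x$ and $y$.  The
other, $a$, is larger in $z$.  Every $s \in S \cap B$ that is below
$(x(b),y(b),z(a))$ satisfies
\begin{equation}
\label{eq:arms}
z(s)>z(b), \quad \mbox{and} \quad x(s)>x(a) \mbox{ or } y(s)>y(a)
\enspace .
\end{equation}
Let $Q$ be the box with opposite corners $a$ and $b$.

\emph{The walk.}  We start at $s=b$ and move within $Q$, decreasing $x$
and $y$ and increasing $z$.  We keep the invariant that $H_v(s,r_s)$ is
empty, where
\[ r_s=M\delta-\|s-b\|_1 \geq (M-3)\delta > \delta \enspace . \]
To take a step from $s \neq a$, translate $H_v(s,r_s)$ in the positive
$z$ direction for as long as it remains empty.  Let
$H^*=H_v(o,r_s)$ be its final position, where $o=(x(s),y(s),\zeta)$.  We
have $\zeta \leq z(a)$, since $a$ would enter the interior just after
that value.  Some $c \in S$ on the boundary of $H^*$ is about to enter
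the interior, and so
\[ x(c)<x(s), \quad y(c)<y(s), \quad z(c) \leq \zeta \enspace . \]
The point $s$ is also on the boundary of $H^*$, so $sc$ is an edge.  If
$c=a$ we stop.  Otherwise $c$ satisfies (\ref{eq:arms}).

Suppose that $x(c)>x(a)$ and $y(c)>y(a)$.  Then $c \in Q$.  As $c$ is not
interior to $H^*$, we have $z(c)=\zeta$.  With $m=\|c-s\|_1$ we have
$c \in H_v(o,m)$, and therefore $H_v(c,r_s-m) \subseteq H^*$.  Since
$r_c=r_s-m$, the invariant holds at $c$, and we continue from there.

The steps within $Q$ have total $\ell_1$ length at most $3\delta$.  If
the walk reaches $a$, we are done.  Otherwise its last step has length
$O(\delta)$ and leads to a point $c$ outside $Q$.  By (\ref{eq:arms}) and
the symmetry between $x$ and $y$, we may assume
\[ x(c)<x(a), \quad y(a)<y(c), \quad z(b)<z(c)<z(a) \enspace . \]

\emph{The corridor.}  Let $e$ be the edge of $K$ at $v$ that lies on the
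facets with coordinates $y$ and $z$.  In the notation of
Section~\ref{corridor}, the last homothet of the walk is
$H^*=H(y(s),\zeta,x(s),\omega)$ for some $\omega$.  Its copy of $e$ has
length $W^* \geq r_s$, and $W^*=O(\delta)$.  Put $\theta=x(a)$.  On the
rectangle $R(b,a)$, which contains both $(y(s),\zeta)$ and $R(c,a)$, we
have
\begin{equation}
\label{eq:wide}
W_\theta \geq W^*-\delta-2\gamma\delta \geq 2\delta/\kappa
\quad \mbox{and} \quad W_\theta=O(\delta) \enspace .
\end{equation}
Let $U$ consist of $c$, $a$, and all $u \in S \cap B$ with
\[ y(u)<y(c), \quad z(u)<z(a), \quad x(u)<\theta, \quad w(u)<\omega
\enspace . \]
We claim that $(U,\theta)$ is a narrow corridor from $c$ to $a$.

Each homothet in the second property of a corridor contains the point
$(\theta-W_\theta(y_0,z_0),\,y_0,\,z_0)$ and has diameter $O(\delta)$.
So it lies in $B$, and the points of $S$ in its interior belong to $U$.

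We check the first property.  It holds for $c$ because $c \in H^*$ and
$x(c)<\theta$.  It holds for $a$ because
$h(a)=W_\theta(y(a),z(a))>0$.  Any other $u \in U$ has $x(u)<x(a)$, so
(\ref{eq:arms}) gives $y(u)>y(a)$ and $z(u)>z(b)$.  Suppose that
$z(u)<z(c)$.  Then $u$ strictly satisfies the four inequalities that
define $H^*$, and its depth is at most $2\delta \leq \kappa W^*$.  By
Lemma~\ref{lem:four} it is interior to the empty homothet $H^*$, which is
impossible.  So $u$ projects into $R(c,a)$.

The corridor is narrow by (\ref{eq:wide}), since $g(c,a) \leq 2\delta$.
By (\ref{eq:height}) and (\ref{eq:wide}), the heights of $c$ and $a$ are
$O(\delta)$.  Lemma~\ref{lem:sweep} now joins $c$ to $a$ within $U$ by a
path of length $O(\delta)$.  Every vertex that we have used has
$x \leq x(b)$, $y \leq y(b)$ and $z \leq z(a)$.
\end{proof}

\section{The general problem}

\label{general}

It remains to join two arbitrary points.  We move an empty homothet along
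a segment, and use Lemma~\ref{lem:exposed} to shortcut the walk through
the points that it touches.

By translating and enlarging $K$, assume that it contains the unit ball
about the origin, and that it lies in the ball of radius $D$ about the
origin.  For $u \in \mathbb{R}^3$, let $\rho(u)$ be the least $r \geq 0$
for which $u+rK$ meets $S$.  The function $\rho$ is $1$-Lipschitz.  We
call $u+\rho(u)K$ the \emph{hole} at $u$, and the points of $S$ in it the
\emph{contacts} of $u$.  Any two contacts of the same point are adjacent
in $DG(S)$.

\subsection{Contacts of nearby holes}

\begin{lemma}
\label{lem:near}
Suppose that $\rho=\rho(u)>0$, that $|uu'| \leq \rho/2$, and that the
holes at all points of the segment $uu'$ lie in a homothet $H$.  Then
every contact of $u$ is joined to every contact of $u'$ by a path within
$H$ of length $O(\rho)$.
\end{lemma}

\begin{proof}
For each $s \in S$, the points of the segment that have $s$ as a contact
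form a closed set.  These finitely many sets cover the segment, which is
connected.  Hence there is a walk in $DG(S)$ between the two given
contacts, all of whose vertices are contacts of points of the segment.

The holes along the segment have sizes between $\rho/2$ and $3\rho/2$.
So the walk lies in the ball of radius $2D\rho$ about $u$, and each of
its edges has length at most $4D\rho$.  By Lemma~\ref{lem:vertex}, each
vertex $s$ of the walk can be labeled with a vertex $v$ of $K$ such that
$H_v(s,\rho/8)$ lies in one of these holes.  This homothet is empty and
is contained in $H$.

Divide the ball into $O(1)$ pieces of diameter at most
$\min(\varepsilon,\eta/C)\,\rho/8$.  Put two vertices of the walk in the
same \emph{class} if they lie in the same piece and have the same label.
By Lemma~\ref{lem:exposed}, two vertices in one class are joined by a
path of length at most $\eta\rho/8$.  This path satisfies the bounds of
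$H$ for the facets through $v$, because its ends do.  So it lies in $H$,
by Lemma~\ref{lem:room}.

Now follow the walk, but on entering a class, use such a path to go
directly to the last vertex of the walk in that class.  Each of the
$O(1)$ classes is entered at most once, so the total length is $O(\rho)$.
\end{proof}

\subsection{The spanner theorem}

\begin{lemma}
\label{lem:center}
Let $H=o+rK$ and $p \in S \cap H$.  Then $p$ is joined to every contact
of $o$ by a path within $H$ of length $O(r)$.
\end{lemma}

\begin{proof}
Let $u=(1-\tau)p+\tau o$, with $0 \leq \tau \leq 1$.  The set
\[ u+\tau rK=(1-\tau)p+\tau H \]
contains $p$ and is contained in $H$.  So $\rho(u) \leq r$, and the hole
at $u$ lies in $H$.

Choose $\xi>0$ such that $6D\xi$ is less than the smallest distance
between two points of $S$.  Move $u$ along the segment from $p$ to $o$ in
steps of length $\max(\rho(u)/2,\xi)$, truncating the last step.  The
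only contact of the starting point is $p$.  If $\rho(u) \leq 2\xi$, then
the contacts at the two ends of the step are within $6D\xi$ of each
other, so they are the same point.  Otherwise Lemma~\ref{lem:near} joins
them within $H$ by a path of length $O(\rho(u))$.  This is at most a
constant times the length of the step, except for the last step, where it
is $O(r)$.  The total is $O(|po|+r)=O(r)$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every simple convex polytope $K \subset \mathbb{R}^3$ there is a
constant $t=t(K)$ such that $DG(S)$ is a local $t$-spanner for every
finite $S \subset \mathbb{R}^3$.  In particular, $DG(S)$ has dilation at
most $t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic} we may assume general position.  Let $p$ and
$q$ be distinct points of $S \cap H$.  By Lemma~\ref{lem:shrink} they lie
in a homothet $o+rK \subseteq H$ with $r=O(|pq|)$.
Lemma~\ref{lem:center} joins both of them, within this homothet, to the
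same contact of $o$ by paths of length $O(r)$.
\end{proof}

\begin{corollary}
For every simple convex polytope $K \subset \mathbb{R}^3$, the graph
$DG(S)$ has a spanning subgraph with dilation at most $2t(K)$, with
$O(|S|)$ edges, and with total length at most a constant times that of a
Euclidean minimum spanning tree of $S$.
\end{corollary}

\begin{proof}
The greedy $2$-spanner of a metric considers the pairs in order of
distance, and adds a pair as an edge if its current path distance exceeds
twice its metric distance.  In an $n$-point metric of bounded doubling
dimension it has $O(n)$ edges, and its weight is at most a constant times
that of a minimum spanning tree of the metric \cite{BLW19,FS20}.

Apply this to the shortest path metric of $DG(S)$.  By
Theorem~\ref{thm:main}, this metric is within a factor $t$ of the
Euclidean metric, so it has bounded doubling dimension, and its minimum
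spanning tree is at most $t$ times as long as the Euclidean one.  A pair
that has a shortest path of two or more edges is never added, because
each of those edges was considered earlier.  So the greedy spanner is a
subgraph of $DG(S)$.
\end{proof}

\end{document}
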